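# A short proof of Solleveld's theorem on the Hochschild homology of reductive $p$-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solleveld proved that a Bernstein block of the Hecke algebra, or of the Schwartz algebra, of a reductive $p$-adic group has the Hochschild homology of a twisted crossed product. We give a short proof that yields the same canonical isomorphisms. For the Hecke algebra, we construct all classes by running an argument of Bernstein, Deligne and Kazhdan with differential forms. For the Schwartz algebra, we write down a continuous inverse, using a matrix-valued form of Chevalley's theorem.

## 1. Introduction

### 1.1 Notation

Let $G$ be the group of points of a connected reductive group over a non-archimedean local field. For a Levi subgroup $M$, let $X(M)=X_c(M)\times X^+(M)$ be the torus of unramified characters, split into its unitary and positive parts. Let $R(M)$ be the complexified Grothendieck group of finite length representations. Write $i_M:R(M)\to R(G)$ and $r_M:R(G)\to R(M)$ for normalized parabolic induction and Jacquet restriction.

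Fix a Bernstein block $\mathfrak s=[L,\sigma]$ with $\sigma$ unitary, and put $X=X(L)=X_c\times X^+$. The stabilizer of $\sigma\otimes X$ in $N_G(L)/L$ acts on $\sigma\otimes X$. The lifts of these maps along $x\mapsto\sigma\otimes x$ form a finite group $W=W(L,\mathfrak s)$ of affine transformations of $X$, which preserves $X_c$.

Fix normalized intertwining operators as in [Sol22, Theorem A], and let $\natural$ be the resulting 2-cocycle of $W$, in the convention for left modules. Let $\{T_w\}$ be the standard basis of $\mathbb C[W,\natural]$. Put
$$B=\mathcal O(X)\rtimes\mathbb C[W,\natural],\qquad B^\infty=C^\infty(X_c)\rtimes\mathbb C[W,\natural],$$
$$\Omega^n_\natural(X)=\Big(\bigoplus_{w\in W}\Omega^n(X^w)\otimes\mathbb CT_w\Big)^W ,$$
where $W$ acts on the $T_w$ by conjugation. Define $\Omega^n_\natural(X_c)$ in the same way, with smooth forms in place of algebraic ones.

Choose a compact open subgroup $K$ such that taking $K$-fixed vectors is an equivalence on the block. Let
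$$A=\mathcal H(G,K)^{\mathfrak s}\ \subset\ A^\infty=\mathcal S(G,K)^{\mathfrak s}$$
be the $K$-biinvariant parts of the blocks of the Hecke and Schwartz algebras. By Morita invariance and continuity [Lod, BP], they have the same Hochschild homology as $\mathcal H(G)^{\mathfrak s}$ and $\mathcal S(G)^{\mathfrak s}$. For Fréchet algebras we use completed tensor products.

For an algebra $\mathcal A$, let $R(\mathcal A)$ be the complexified Grothendieck group of finite-dimensional modules. We identify it with the span of their characters. Thus $R(A)$ is the $\mathfrak s$-part of $R(G)$.

### 1.2 The theorem

A family $F$ of virtual modules and a class $c\in HH_n$ determine an $n$-form $\langle F,c\rangle$ on the parameter space (§2). In §3 we construct a linear bijection $\zeta:R(A)\to R(B)$, and for each $w\in W$ a family $\mu_w$ on $X^w$ which is tempered on $X_c^w$. They are the $\zeta^\vee$ and $\nu^1_w$ of [Sol24].

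**Theorem** (Solleveld [Sol24, Theorems B and C]). *Let $n\ge0$.*

*(i) The map $\Psi(c)=\sum_w\langle\mu_w,c\rangle\,T_w$ is a linear bijection $HH_n(A)\to\Omega^n_\natural(X)$.*

*(ii) The same formula defines an isomorphism of Fréchet spaces $\Psi^\infty:HH_n(A^\infty)\to\Omega^n_\natural(X_c)$.*

*(iii) There are a unique linear bijection $HH_n(B)\to HH_n(A)$ and a unique isomorphism of Fréchet spaces $HH_n(B^\infty)\to HH_n(A^\infty)$, both denoted $HH_n(\zeta)$, such that*
$$\langle F,HH_n(\zeta)\,b\rangle=\langle\zeta F,b\rangle$$
*for every family $F_\chi=i_M(\tau\otimes\chi)$ in the block with $\tau\in R(M)$ tempered. Here $\chi$ runs over $X(M)$, respectively $X_c(M)$.*

### 1.3 Previous work and what is new

In degree zero, the homology is described by the trace Paley–Wiener and density theorems [BDK, Kaz]; for Schwartz functions see [Art94]. Nistor [Nis01] described $HH_*(\mathcal H(G))$ in terms of conjugacy classes. The notes [Sol25] survey the subject, and [GL] treats inner forms of $GL_n$ through the asymptotic Hecke algebra. For general $G$, the only proof of the theorem that I know is the one in [Sol24].

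That proof rests on two companion papers. For $A$, it selects a minimal spanning set of families. It then describes the image of $HH_n(A)$ locally, using the computation for twisted graded Hecke algebras in [Sol23], and glues these descriptions by induction over fixed-point strata.

For $A^\infty$, it compares formal completions with those of $A$. This requires Heiermann's Paley–Wiener theorem, the Opdam–Solleveld resolutions, exactness of completion for modules over smooth functions, and the closedness and base-change theorems of [KS].

The present proof uses none of this. It has two new steps.

1. **Surjectivity of $\Psi$ is proved globally**, by induction on Levi subgroups (Proposition 5). No image has to be computed locally, so nothing has to be glued.
2. **The map $\Psi^\infty$ has an explicit continuous left inverse** (Lemma 6 and Proposition 7). This gives injectivity, closed range and the topology at once. The analysis needed to construct it is division of a smooth function by a linear form.

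Some ideas are borrowed. The degree filtration in Proposition 4 comes from [Sol10]. The virtual modules $\nu_w$ and a version of Lemma 1 are in [Sol23]. Proposition 5 adapts the induction in [BDK]. The use of Knapp–Stein theory to analyse Plancherel components goes back to Wassermann [Was]; see [CC] for $C^*$-algebras of $p$-adic groups.

We use the standard theory in [Ren] and [Lod], and several classical theorems that are stated where they are needed. We also use two earlier results on finite-dimensional modules, Inputs A and B in §3. They are needed to define $\zeta$, and [Sol24] takes them as inputs too. No result of [Sol23], [Sol24] or [KS] is used.

## 2. Families and differential forms

### 2.1 The pairing

Let $\mathcal A$ be a unital algebra and $Y$ a real-analytic manifold, for instance a smooth complex variety. A *family* on $Y$ is a map $F:Y\to R(\mathcal A)$ of the form
$$F_y(a)=\operatorname{tr}\big(J(y)\,\rho(a)(y)\big).$$
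Here $\rho$ is a homomorphism, not necessarily unital, from $\mathcal A$ to the real-analytic $N\times N$ matrix functions on $Y$. The matrix function $J$ is real-analytic and commutes with $\rho(\mathcal A)$. If $\mathcal A$ is $A^\infty$ or $B^\infty$, we ask instead that $\rho$ be continuous with smooth values, and that its values on the dense subalgebra $A$ or $B$ be real-analytic. Families can be added, multiplied by real-analytic functions, and pulled back.

For a Hochschild cycle $c=\sum a_0\otimes\dots\otimes a_n$, put
$$\langle F,c\rangle=\frac1{n!}\sum\operatorname{tr}\big(J\rho(a_0)\,d\rho(a_1)\wedge\dots\wedge d\rho(a_n)\big).\tag{1}$$
This is the image of the cycle $\sum J\rho(a_0)\otimes\rho(a_1)\otimes\dots\otimes\rho(a_n)$ under the generalized trace $\operatorname{Tr}$ and the Hochschild–Kostant–Rosenberg map. So it depends only on the class of $c$. It is unchanged when $(\rho,J)$ is conjugated by an invertible matrix function, because inner automorphisms act trivially on Hochschild homology. It is algebraic if $\rho$ and $J$ are.

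**Lemma 1.** *The form $\langle F,c\rangle$ depends only on $F$ and $c$, not on $(\rho,J)$.*

*Proof.* Taking direct sums, we must show that $F=0$ implies $\langle F,c\rangle=0$. By continuity it suffices to find, inside any nonempty connected open set $U$, a nonempty open subset on which the form vanishes. In the Fréchet case we argue with the dense subalgebra; the matrix identities obtained below extend by continuity.

Let $k$ be the fraction field of the complex-valued real-analytic functions on $U$. By the implicit function theorem, any finite extension of $k$ embeds in the corresponding field of some smaller open set. After shrinking $U$, we may therefore assume that $k^N$ has a filtration, stable under $\rho(\mathcal A)$ and $J$, with absolutely simple quotients. On each quotient $J$ is a scalar.

Shrinking $U$ again, we can make an analytic change of basis after which $\rho$ and $J$ are block triangular and isomorphic diagonal blocks of $\rho$ are equal. Let $\rho_i$ be the distinct nonzero diagonal blocks. Let $j_i$ be the sum of the scalars of $J$ over the copies of $\rho_i$. Then $\sum j_i\operatorname{tr}\rho_i=0$, so all $j_i=0$ by linear independence of characters over $k$. Formula (1) involves only the diagonal blocks, so it vanishes. ∎

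Thus $\langle F,c\rangle$ is linear in $F$ and commutes with pull-back. If $\beta:\mathcal A'\to\operatorname{Mat}_m(\mathcal A)$ is a homomorphism, not necessarily unital, then (1) also gives
$$\langle F,\operatorname{Tr}\beta_*c'\rangle=\langle\beta^*F,c'\rangle .\tag{2}$$

### 2.2 Crossed products

Let $\mathcal C$ be $\mathcal O(X)$ or $C^\infty(X_c)$. We use the classical computation of the homology of crossed products ([Bry, BN], [Nis04, Theorem 2.11 and Corollary 2.12]). It holds for any finite group acting on a smooth affine variety or a compact manifold, and it has two parts.

- **(HKR)** The map $f_0T_w\otimes f_1\otimes\dots\otimes f_n\mapsto\frac1{n!}f_0\,df_1\wedge\dots\wedge df_n$ identifies $H_n(\mathcal C,\mathcal CT_w)$ with the $n$-forms on the fixed-point set of $w$.
- The natural map $\big(\bigoplus_wH_n(\mathcal C,\mathcal CT_w)\big)_W\to HH_n(\mathcal C\rtimes\mathbb C[W,\natural])$ is bijective.

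The cocycle causes no difficulty: a twisted crossed product is a direct factor of the ordinary crossed product by a finite central extension of $W$. In the smooth case these identifications are topological, by the open mapping theorem.

Write elements of $B$ as $b=\sum b_wT_w$. For $x\in X^w$ put
$$\nu_{w,x}(b)=\sum_{g\in W}(T_g^{-1}bT_g)_w(x).$$
This is a family $\nu_w$ on $X^w$. Indeed, take for $\rho$ the action on $B\otimes_{\mathcal O(X)}\mathbb C_x$, and for $J$ right multiplication by $T_w^{-1}$.

The functionals $b\mapsto b_w(x)$ are linearly independent, and the $\nu_{w,x}$ are their sums over $W$. So all linear relations among the $\nu_{w,x}$ follow from
$$\nu_{gwg^{-1},gx}=\kappa\,\nu_{w,x},\qquad\text{where }T_gT_wT_g^{-1}=\kappa\,T_{gwg^{-1}}.\tag{3}$$

For $H\subset W_x$ and $\varrho\in R(\mathbb C[H,\natural])$, let $\operatorname{ind}_H(x,\varrho)\in R(B)$ be induced from $\mathbb C_x\otimes\varrho$. Frobenius' formula reads
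$$\operatorname{ind}_H(x,\varrho)=\frac1{|H|}\sum_{w\in H}\varrho(T_w)\,\nu_{w,x}.\tag{4}$$
Conversely, for $w\in H$ we have $\nu_{w,x}=\operatorname{ind}_H(x,\varrho_w)$, where $\varrho_w(b)=\sum_{h\in H}(T_h^{-1}bT_h)_w$. By Clifford theory, the maps $\operatorname{ind}_{W_x}(x,\cdot)$ identify $\bigoplus_{x\in X/W}R(\mathbb C[W_x,\natural])$ with $R(B)$.

**Lemma 2.** *The formula $\Psi_B(c)=\sum_w\langle\nu_w,c\rangle T_w$ gives a bijection $HH_n(B)\to\Omega^n_\natural(X)$ and a topological isomorphism $HH_n(B^\infty)\to\Omega^n_\natural(X_c)$. The first statement also holds with $X$ replaced by a linear representation of a finite group.*

*Proof.* In the basis $T_g\otimes1$, functions act diagonally on $B\otimes_{\mathcal O(X)}\mathbb C_x$. By (1), the restriction of $\Psi_B$ to $H_n(\mathcal C,\mathcal CT_w)$ is therefore (HKR) followed by summation over $W$. Summation identifies coinvariants with invariants. The topological statement follows from the open mapping theorem. ∎

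## 3. Matching the families

For a Levi subgroup $M\supset L$, restriction embeds $X(M)$ in $X$. Put $\mathfrak t=\operatorname{Lie}X$ and $\mathfrak t^M=\operatorname{Lie}X(M)$, and call the elements of $\operatorname{Lie}X^+$ real. Let $W^M\subset W$ be the subgroup lying over $N_M(L)/L$. For $u\in X_c$, the stabilizer $W^M_u$ fixes $uX(M)$ pointwise.

For $w\in W$, let $M_w$ be the centralizer of the largest $w$-fixed subtorus of the split centre of $L$. Then $w\in W^{M_w}$, and every component of $X^w$ has the form $uX(M_w)$ with $u\in X_c$.

**Input A** ([Sol22, Theorems B and C, §§6–8, and the 2023 appendix]). *For $M\supset L$ and $u\in X_c$ there is a twisted graded Hecke algebra with real parameters,*
$$\mathbb H^M_u=\mathbb C[W^M_u,\natural]\otimes\mathcal O(\mathfrak t).$$
*It is finite over its centre $\mathcal O(\mathfrak t)^{W^M_u}$. It is filtered by polynomial degree, with associated graded algebra $\mathcal O(\mathfrak t)\rtimes\mathbb C[W^M_u,\natural]$.*

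*Match suitable neighbourhoods of $\operatorname{Lie}X^+$ and $uX^+$ by $\lambda\mapsto ue^\lambda$. After the centres are extended to holomorphic functions on these neighbourhoods, $\mathbb H_u^M$ is Morita equivalent to the block $[L,\sigma]$ of $\mathcal H(M)$. Finite length representations $\pi$ with cuspidal support conjugate into $\sigma\otimes uX^+$ thereby correspond to finite-dimensional $\mathbb H^M_u$-modules $\pi_u$ with real weights. Moreover:*

*(a) this correspondence preserves temperedness;*

*(b) it turns $i_M$ into induction from the parabolic subalgebra $\mathbb H^M_u$ to $\mathbb H^G_u$;*

*(c) for $w\in W^M$, the restrictions of $\pi_u$ and $\pi_{wu}$ to the twisted group algebras correspond under conjugation by $T_w$.*

In (b), $M$ is first conjugated by $W_u$ into standard position for $\mathbb H_u^G$ if necessary. This does not affect classes in Grothendieck groups.

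The equivalence is built from $\mathcal O(X)$ and the intertwining operators of $M$, and these operators are unchanged by twisting with $X(M)$. So for $\chi\in X_c(M)$ and real $\lambda\in\mathfrak t^M$ we also have

*(d) $\mathbb H^M_{u\chi}=\mathbb H^M_u$ and $(\pi\otimes\chi e^\lambda)_{u\chi}=\pi_u\otimes\lambda$.*

Let $R^t(M)_u$ be the span of the irreducible tempered representations of $M$ with cuspidal support conjugate into $\sigma\otimes uX^+$. For $\tau\in R^t(M)_u$, let $\operatorname{res}\tau$ be the restriction of $\tau_u$ to $\mathbb C[W^M_u,\natural]$.

**Input B** ([Sol10, Theorem 6.5], [Sol18, Theorem 1.9]; for cocycles see [Sol22, §8]). *The irreducible tempered $\mathbb H^M_u$-modules with real weights restrict to a basis of $R(\mathbb C[W^M_u,\natural])$.*

By (a), this says that $\operatorname{res}:R^t(M)_u\to R(\mathbb C[W^M_u,\natural])$ is bijective.

On a component $uX(M)$ of $X^w$, where $M=M_w$, we can now define
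$$\mu_{w,u\chi}=i_M\big(\operatorname{res}^{-1}(\varrho_w)\otimes\chi\big),\qquad\chi\in X(M),$$
with $\varrho_w$ taken for $H=W^M_u$.

**Proposition 3.** *There is a unique linear bijection $\zeta:R(A)\to R(B)$ such that*
$$\zeta\big(i_M(\tau\otimes\chi)\big)=\operatorname{ind}_{W^M_u}(u\chi,\operatorname{res}\tau)\tag{5}$$
*for all $M\supset L$, $u\in X_c$, $\tau\in R^t(M)_u$ and $\chi\in X(M)$. It satisfies $\zeta\mu_w=\nu_w$, and*
$$i_M(\tau\otimes\chi)=\frac1{|W^M_u|}\sum_{w\in W^M_u}(\operatorname{res}\tau)(T_w)\,\mu_{w,u\chi}.\tag{6}$$

*Proof.* Take $M=G$ and $\chi=1$ in (5). By (c), Input B and Clifford theory, this defines an injective map on the span of the tempered representations. By (b) and (d), this map satisfies (5) for all $M$ and all unitary $\chi$. In particular it sends $\mu_{w,x}$ to $\nu_{w,x}$ for unitary $x$.

Hence, at unitary points, the $\mu_{w,x}$ satisfy the relations (3), and (4) gives (6). Characters of induced representations are regular in $\chi$, and $X_c(M)$ is Zariski dense in $X(M)$. So these identities hold at all points.

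Therefore $\nu_{w,x}\mapsto\mu_{w,x}$ defines a linear map $\eta:R(B)\to R(A)$. By (4) and (6), it sends $\operatorname{ind}_{W_u^M}(u\chi,\operatorname{res}\tau)$ to $i_M(\tau\otimes\chi)$.

It remains to show that $\eta$ is bijective. Write $x\in X$ as $ut$ with $u\in X_c$ and $t\in X^+$. Let $M$ be the largest Levi subgroup containing $L$ with $t\in X^+(M)$, so that $W_x=W^M_u$. Let $x$ run over representatives of $X/W$, and $\tau$ over the irreducible representations in $R^t(M)_u$. The elements $\operatorname{ind}_{W_x}(x,\operatorname{res}\tau)$ then form a basis of $R(B)$. Their images $i_M(\tau\otimes t)$ are exactly the classes of the Langlands standard modules of the block, which form a basis of $R(A)$. Put $\zeta=\eta^{-1}$. ∎

Formula (5) is also the formula for $\zeta^\vee$ in [Sol24, §2.1], so the two maps agree.

Let $Y$ be a connected smooth affine variety. Call a map $Y\to R(G)$ an *induced family* if it is a linear combination of maps
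$$y\mapsto i_M(\pi\otimes\phi(y)),$$
where $\pi\in R(M)$ and $\phi:Y\to X(M)$ is a morphism. We allow $M=G$. By the Langlands classification and induction in stages, one may take all the $\pi$ tempered. After conjugating $M$, formula (6) gives the following.

**(∗)** *Every induced family in $R(A)$ is a linear combination of pull-backs of the $\mu_w$. For the family $i_M(\tau\otimes\chi)$ with $\tau$ tempered, the maps used send $X_c(M)$ into $X_c^w$.*

Since the $\mu_w$ satisfy (3), Lemma 1 shows that $\Psi$ and $\Psi^\infty$ do take values in the $W$-invariants.

## 4. The Hecke algebra

### 4.1 Injectivity

We use the following facts from [KNS]. Let $\mathcal A$ be finite over a finitely generated central subalgebra $Z$. Then $HH_n(\mathcal A)$ is a finitely generated $Z$-module, and its completion at a maximal ideal $\mathfrak m$ is $\varprojlim_kHH_n(\mathcal A/\mathfrak m^k\mathcal A)$.

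**Proposition 4.** *If $c\in HH_n(A)$ pairs to zero with every induced family, then $c=0$.*

*Proof.* Fix $u\in X_c$ and put $\mathbb H=\mathbb H^G_u$. Consider the finitely many families
$$F^{M,\tau}_\lambda=\mathbb H\otimes_{\mathbb H^M_u}(\tau_u\otimes\lambda),\qquad\lambda\in\mathfrak t^M,$$
where $M$ is in standard position and $\tau\in R^t(M)_u$ is irreducible. We first show that they give an injection
$$HH_n(\mathbb H)\longrightarrow\bigoplus_{M,\tau}\Omega^n(\mathfrak t^M).\tag{7}$$

Realize $F^{M,\tau}_\lambda$ on the fixed space $\mathbb C[W_u,\natural]\otimes_{\mathbb C[W_u^M,\natural]}\tau_u$. An element of $\mathbb H$ of degree at most $p$ acts by a polynomial in $\lambda$ of degree at most $p$. The degree $p$ part of this polynomial is the action of its symbol on the $\operatorname{gr}\mathbb H$-module $\operatorname{ind}_{W^M_u}(\lambda,\operatorname{res}\tau)$. Both statements are immediate for the generators $T_w$ and $\xi\in\mathfrak t^*$, and they pass to products.

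Represent a nonzero class in $HH_n(\mathbb H)$ by a cycle $z$ of least total degree $p$. Its symbol $\bar z$ is a cycle of $\operatorname{gr}\mathbb H$. It is not a boundary, since otherwise we could lower $p$. By Lemma 2, $\langle\nu_w,\bar z\rangle\ne0$ for some $w\in W_u$. After conjugating $w$, we may assume that $M=M_w$ is in standard position.

By Input B, $\nu_w$ is a linear combination of the families $\operatorname{ind}_{W_u^M}(\cdot,\operatorname{res}\tau)$. So one of them pairs nontrivially with $\bar z$. That pairing is the degree $p$ part of $\langle F^{M,\tau},z\rangle$, where $d\lambda$ has degree one. Hence (7) is injective.

Now let $\mathfrak m$ be a maximal ideal of the centre $\mathcal O(X)^W$ of $A$. Choose $u$ such that $\mathfrak m$ comes from a point of $uX^+$, and let $\mathfrak n$ be the corresponding ideal of $Z(\mathbb H)$. The map (7) is a map of finitely generated $Z(\mathbb H)$-modules, where $Z(\mathbb H)$ acts on the target through the central characters of the families. So it stays injective after completion at $\mathfrak n$.

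The completed map takes the Taylor series of the pairings at the finitely many $\lambda$ above $\mathfrak n$, all of which are real. Each finite jet of these series factors through $HH_n(\mathbb H/\mathfrak n^k\mathbb H)$ for large $k$.

The Morita equivalence of Input A is given by a homomorphism $\beta:A\to\operatorname{Mat}_m(\mathbb H^{\rm an})$, where $\mathbb H^{\rm an}$ is $\mathbb H$ with its centre extended. It induces Morita equivalences between $A/\mathfrak m^kA$ and $\mathbb H/\mathfrak n^k\mathbb H$. So $\operatorname{Tr}\beta_*$ identifies the two completed Hochschild homologies.

For real $\lambda$, the family $F^{M,\tau}$ extends to $\mathbb H^{\rm an}$, and $\beta^*F^{M,\tau}_\lambda=i_M(\tau\otimes e^\lambda)$ by (b) and (d). By (2), Lemma 1 and the hypothesis, all the Taylor series attached to $\operatorname{Tr}\beta_*c$ vanish. Thus $c$ vanishes in the completion at every $\mathfrak m$, and $c=0$. ∎

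### 4.2 Surjectivity

We use two results of Bernstein, Deligne and Kazhdan.

- **The trace Paley–Wiener theorem** [BDK, Theorem 1.2]. Let $f$ be a linear form on $R(G)$, supported on finitely many blocks, such that all the functions $\chi\mapsto f(i_M(\pi\otimes\chi))$ are regular. Then $f(\pi)=\operatorname{tr}\pi(h)$ for some $h\in\mathcal H(G)$.
- **A consequence of the geometric lemma** [BDK, §5]. There are rational numbers $a_M$, indexed by the proper standard Levi subgroups, such that $\mathsf P=1-\sum_Ma_M\,i_Mr_M$ annihilates every representation induced from a proper Levi subgroup.

A *system of $n$-forms* for $G$ is a rule $\omega$ that assigns an algebraic form $\omega(F)\in\Omega^n(Y)$ to each induced family $F$ on each $Y$. We require that $\omega$ be linear in $F$, commute with pull-back, and be supported on finitely many blocks.

**Proposition 5.** *Every system of $n$-forms equals $\langle\cdot,c\rangle$ for some $c\in HH_n(\mathcal H(G))$.*

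*Proof.* We use induction on the semisimple rank. The maps $i_M$ and $r_M$ preserve induced families, by induction in stages and the geometric lemma. So we can write
$$\omega=\omega\circ\mathsf P+\sum_{M\ne G}a_M\,(\omega\circ i_M)\circ r_M .$$
We realize each term by a Hochschild class.

*The terms with $M\neq G$.* By induction, $\omega\circ i_M=\langle\cdot,c_M\rangle$ for some $c_M\in HH_n(\mathcal H(M))$. Work with one block of $M$ at a time. Let $A_M$ be its unital Hecke algebra, and let $A_G$ be that of the corresponding block of $G$.

By second adjointness, the functor $r_M$ from $A_G$-modules to $A_M$-modules is represented by a finitely generated projective module. So it is $\beta^*$ for a homomorphism $\beta:A_M\to\operatorname{Mat}_m(A_G)$. By (2) and Lemma 1,
$$\langle r_MF,c_M\rangle=\langle F,\operatorname{Tr}\beta_*c_M\rangle .$$

*The term $\omega'=\omega\circ\mathsf P$.* It vanishes on families induced from proper Levi subgroups. Choose central elements $z_1,\dots,z_d\in G$ such that the forms $d\log\chi(z_i)$ are a basis of the invariant 1-forms on $X(G)$. For $I=\{i_1<\dots<i_n\}$, put
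$$\theta_I=d\log\chi(z_{i_1})\wedge\dots\wedge d\log\chi(z_{i_n}).$$
Since $\omega'$ commutes with translations of $X(G)$, there are linear forms $f_I$ on $R(G)$ such that
$$\omega'(\chi\mapsto\pi\otimes\chi)=\sum_If_I(\pi\otimes\chi)\,\theta_I .$$

Each $f_I$ is supported on finitely many blocks and is regular along $X(G)$. It also vanishes on properly induced representations. By the trace Paley–Wiener theorem, $f_I(\pi)=\operatorname{tr}\pi(h_I)$, where all the $h_I$ lie in $\mathcal H(G,K')$ for some small $K'$. Regard the $z_i$ as central units of that algebra. Then
$$c'=\sum_I\sum_{s\in S_n}\operatorname{sgn}(s)\;h_Iz_{i_1}^{-1}\cdots z_{i_n}^{-1}\otimes z_{i_{s(1)}}\otimes\dots\otimes z_{i_{s(n)}}$$
is a Hochschild cycle.

Let $F_\chi=i_M(\pi\otimes\chi)$ with $\pi$ irreducible. Then $z_i$ acts on $F_\chi$ by a constant times $\chi(z_i)$, so
$$\langle F,c'\rangle=\sum_If_I(F_\chi)\,\theta_I .$$
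For $M=G$ this is $\omega'(F)$ by construction. For $M\ne G$, both it and $\omega'(F)$ vanish. Hence $\omega'=\langle\cdot,c'\rangle$. ∎

Propositions 4 and 5 together form a trace Paley–Wiener theorem in every degree: $HH_n(\mathcal H(G))$ is the space of systems of $n$-forms.

**Proof of part (i).** If $\Psi(c)=0$, then $c=0$ by (∗) and Proposition 4.

By Lemma 2, any element of $\Omega^n_\natural(X)$ is $\Psi_B(b)$ for some $b\in HH_n(B)$. If $F$ is an induced family in $R(A)$, then by (∗) the map $\zeta F$ is a linear combination of pull-backs of the $\nu_w$. By Lemma 1, the rule $F\mapsto\langle\zeta F,b\rangle$, extended by zero on the other blocks, is a system of $n$-forms. Proposition 5 gives $c\in HH_n(A)$ with $\langle F,c\rangle=\langle\zeta F,b\rangle$ for all $F$. Taking $F=\mu_w$ gives $\Psi(c)=\Psi_B(b)$. ∎

## 5. The Schwartz algebra

We use two classical theorems.

**The Plancherel isomorphism** (Harish-Chandra; [Wal, §§V.3 and VIII.1]). The Fréchet algebra $A^\infty$ is a finite product of algebras
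$$E=D^\Gamma,\qquad D=C^\infty(\Xi)\otimes\operatorname{End}V .$$
Each factor belongs to a Levi subgroup $M$ and a discrete series representation $\delta$ of $M$. Here $\Xi=X_c(M)$, and $V$ is the common space of $K$-fixed vectors of the representations $I_P^G(\delta\otimes x)$, $x\in\Xi$. The finite group $\Gamma$ acts affinely on $\Xi$. It acts on $D$ by
$$(\gamma f)(\gamma x)=J_\gamma(x)f(x)J_\gamma(x)^{-1},$$
where the normalized intertwining operators $J_\gamma(x)$ are unitary and real-analytic in $x$.

**The Knapp–Stein theorem** ([Sil]; see [Art93, §2]). For $x\in\Xi$, let $\Gamma_x^0$ be the group of those $\gamma\in\Gamma_x$ for which $J_\gamma(x)$ is scalar. Then $\Gamma^0_x$ is generated by reflections of the tangent space at $x$. The operators $J_\gamma(x)$, for $\gamma$ in a set of representatives of $\Gamma_x/\Gamma_x^0$, are linearly independent.

### 5.1 A matrix-valued Chevalley theorem

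**Lemma 6.** *The left $E$-module $D$ is finitely generated and projective. More precisely, there are $d_1,\dots,d_m\in D$ and continuous left $E$-linear maps $\phi_j:D\to E$ such that $f=\sum_j\phi_j(f)\,d_j$ for all $f\in D$.*

*Proof.* Fix $x\in\Xi$. Let $U$ be a small $\Gamma_x$-stable ball around $x$, disjoint from its other $\Gamma$-translates. In exponential coordinates, $\Gamma_x$ acts linearly on $U$.

*Step 1: we may assume that $J_\gamma$ is constant on $U$ for $\gamma\in\Gamma_x$.* Rescale these operators to have determinant 1 on $U$. Then $J_{\gamma\gamma'}(y)$ and $J_\gamma(\gamma'y)J_{\gamma'}(y)$ differ by a root of unity, which is independent of $y$. Hence
$$g(y)=\frac1{|\Gamma_x|}\sum_{\gamma\in\Gamma_x}J_\gamma(x)^{-1}J_\gamma(y)$$
satisfies $g(x)=1$ and $g(\gamma y)J_\gamma(y)=J_\gamma(x)g(y)$. Shrink $U$ and conjugate by $g$. Now $\Gamma_x^0$ acts only on the variable $y$.

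*Step 2: dual elements.* Let $f_i$ be Chevalley's basic invariants of the reflection group $\Gamma_x^0$, and let $\Delta$ be their Jacobian. Up to a nonzero constant, $\Delta$ is the product of the linear forms defining the reflecting hyperplanes. Choose polynomials with
$$f_i(y)-f_i(y')=\sum_km_{ik}(y,y')(y_k-y'_k),\qquad\det\big(m_{ik}(y,y')\big)=\sum_jp_j(y)q_j(y').$$
On the diagonal $y'=y$, the determinant is $\Delta$. If $y'=\gamma^{-1}y$ with $1\ne\gamma\in\Gamma_x^0$, the matrix kills the generically nonzero vector $y-y'$, so the determinant vanishes. Thus
$$\sum_j\gamma(q_j)\,p_j=\delta_{\gamma,1}\Delta\qquad(\gamma\in\Gamma_x^0).$$

By the Knapp–Stein theorem, some linear endomorphism of $\operatorname{End}V$ fixes $1$ and kills $J_\gamma^{-1}$ for all $\gamma\in\Gamma_x\setminus\Gamma_x^0$. Like every linear endomorphism of $\operatorname{End}V$, it has the form $v\mapsto\sum_ka_kvb_k$. So $\sum_k\gamma(a_k)b_k$ is $1$ for $\gamma\in\Gamma^0_x$, and $0$ for the other $\gamma\in\Gamma_x$.

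For $l=(j,k)$, put $Q_l=q_ja_k$ and $P_l=p_jb_k$. Multiplying the two identities gives
$$\sum_l\gamma(Q_l)\,P_l=\delta_{\gamma,1}\Delta\qquad(\gamma\in\Gamma_x).\tag{8}$$

*Step 3: the dual basis.* For $h\in D$ supported in a fixed compact subset of $U$, put
$$\phi(h)=\sum_{\gamma\in\Gamma}\gamma(h/\Delta).$$
The sum over $\Gamma_x^0$ is $\Delta^{-1}\sum_\gamma\det(\gamma)\,\gamma h$. Its numerator vanishes on every reflecting hyperplane. By Hadamard's lemma we can divide it, smoothly and continuously, by the linear factors of $\Delta$ one at a time. So $\phi$ is a continuous left $E$-linear map with values in $E$.

For $\psi\in C_c^\infty(U)$ and $f\in D$, identity (8) gives
$$\sum_l\phi(f\psi Q_l)\,\psi P_l=\sum_{\gamma\in\Gamma_x}\gamma(f\psi/\Delta)\,\psi\sum_l\gamma(Q_l)P_l=\psi^2f .$$
Cover $\Xi$ by finitely many such balls, choose the functions $\psi$ with $\sum\psi^2=1$, and add these identities. ∎

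### 5.2 The left inverse

**Proposition 7.** *There is a continuous linear map $\Lambda:\Omega^n_\natural(X_c)\to HH_n(A^\infty)$ with $\Lambda\Psi^\infty=\mathrm{id}$.*

*Proof.* It suffices to recover, continuously from the image under $\Psi^\infty$, the component $c\in HH_n(E)$ of a class in each factor $E$. Write $c=\sum a_0\otimes\dots\otimes a_n$. In $D\rtimes\Gamma$, every $\gamma\in\Gamma$ commutes with $E$. So there are classes
$$c_\gamma=\sum a_0\gamma\otimes a_1\otimes\dots\otimes a_n\ \in\ H_n(D,D\gamma).$$

*Step 1: the $c_\gamma$ determine $c$ continuously.* The algebra $D\rtimes\Gamma$ acts on $D$ from the right, by $f\cdot h\gamma=\gamma^{-1}(fh)$. This commutes with the left action of $E$. By Lemma 6 we get a continuous homomorphism
$$\beta:D\rtimes\Gamma\to\operatorname{Mat}_m(E),\qquad\beta(b)_{jk}=\phi_k(d_j\cdot b).$$
Regarding the $c_\gamma$ as classes of $D\rtimes\Gamma$, we claim that
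$$c=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\operatorname{Tr}\beta_*c_\gamma .\tag{9}$$

Let $e=|\Gamma|^{-1}\sum\gamma$, and define $\alpha:E\to D\rtimes\Gamma$ by $\alpha(a)=ae$. The average of the $c_\gamma$ is $\sum a_0e\otimes a_1\otimes\dots\otimes a_n$. This is a cycle of the subalgebra $Ee\times E(1-e)$, and its two projections are $\alpha_*c$ and $0$. So it is homologous to $\alpha_*c$.

Next, $\beta\alpha(a)=vav'$, where $v$ is the column $(d_j\cdot e)$ and $v'$ is the row $(\phi_k(1))$. Both have entries in $E$, and $v'v=1$. The involution $\left(\begin{smallmatrix}0&v'\\ v&1-vv'\end{smallmatrix}\right)$ conjugates $\operatorname{diag}(a,0)$ to $\operatorname{diag}(0,vav')$. Hence $\operatorname{Tr}\beta_*\alpha_*$ is the identity, which proves (9).

*Step 2: the image under $\Psi^\infty$ determines each $c_\gamma$ continuously.* The action of $\gamma$ on $D$ differs from its action on the variable alone by conjugation with $J_\gamma$. So Morita invariance and (HKR) give a topological isomorphism $H_n(D,D\gamma)\cong\Omega^n(\Xi^\gamma)$. It sends $c_\gamma$ to
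$$\frac1{n!}\sum\operatorname{tr}\big(a_0J_\gamma\,da_1\wedge\dots\wedge da_n\big)\Big|_{\Xi^\gamma}=\langle\Theta_\gamma,c\rangle,$$
where $\Theta_\gamma$ is the family $\Theta_{\gamma,x}(a)=\operatorname{tr}(J_\gamma(x)a(x))$ on $\Xi^\gamma$.

As in §3, a component of $\Xi^\gamma$ has the form $x_0X_c(M')$, where $M'\supset M$ is a Levi subgroup and $\gamma$ lies over $N_{M'}(M)/M$. Using normalized intertwining operators, we may take $P$ inside a parabolic subgroup with Levi factor $M'$. Then $J_\gamma(x)$ is, up to a scalar, induced from the corresponding operator of $M'$. That operator is unchanged by twisting with $X_c(M')$ ([Wal, §§IV.1 and V.3], [Art93, §2]). Therefore
$$\Theta_{\gamma,x_0\chi}=z(\chi)\,i_{M'}(\tau\otimes\chi),\qquad\chi\in X_c(M').$$
Here $z$ is real-analytic, and $\tau$ is the tempered virtual character $\Theta_{\gamma,x_0}$ formed for $M'$.

By (∗) and Lemma 1, on this component $\langle\Theta_\gamma,c\rangle$ is $z$ times a fixed linear combination of pull-backs of the components of $\Psi^\infty$. This formula defines a continuous linear map $\Omega^n_\natural(X_c)\to H_n(D,D\gamma)$. Combining these maps with (9) gives $\Lambda$. ∎

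**Proof of part (ii).** By part (i), the image of $\Psi^\infty$ contains $\Omega_\natural^n(X)$. This subspace is dense in $\Omega^n_\natural(X_c)$, by Fourier expansion on each component of $X_c^w$ and averaging over $W$. The continuous endomorphism $\Psi^\infty\Lambda$ of the Fréchet space $\Omega_\natural^n(X_c)$ is the identity on the image of $\Psi^\infty$, so it is the identity. Thus $\Psi^\infty$ and $\Lambda$ are mutually inverse continuous maps. ∎

**Proof of part (iii).** Put $HH_n(\zeta)=\Psi^{-1}\Psi_B$, respectively $(\Psi^\infty)^{-1}\Psi_B$. These are isomorphisms by Lemma 2 and parts (i) and (ii). Since $\zeta\mu_w=\nu_w$, they are the only maps that satisfy the required identity for the families $\mu_w$. By (∗) and Lemma 1, they then satisfy it for all the families in the statement. ∎

**Remark.** The action of the centre can be read off directly. If $\tau$ is irreducible and tempered, a central element $z$ acts on $F_\chi=i_M(\tau\otimes\chi)$ by a scalar $z(\chi)$, and $\langle F,zc\rangle=z(\chi)\langle F,c\rangle$. These forms determine $zc$. In particular, the idempotents of the Plancherel decomposition multiply each such form by $0$ or $1$. By (i) and (ii) they preserve the subspace $HH_n(A)\subset HH_n(A^\infty)$. This recovers the decomposition of $HH_n(A)$ into Harish-Chandra blocks in [Sol24, Theorem E(i)].
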